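# Joint Constraints on the Swift Memory Burden Parameters with GW250114

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ringdown of a merger remnant can test whether the information stored in a black hole affects its classical dynamics, as predicted by the swift memory burden (SMB) effect. Modelling the effect as a suppression of the ringdown spectrum, Yuan and Brito found $\log_{10}p\gtrsim2$ for the critical exponent $p$, but could neither constrain the memory burden parameter $\mu$ nor predict a damping-time shift. We solve this model exactly, requiring a continuous, causal response with no new resonances. The best-fit frequency is blueshifted, by an amount that grows as $\ln(1/\mu)/(p-1)$, and the damping time acquires a definite shift. A sum rule gives a lower bound on $p$ that holds for every stronger suppression. Published results for GW250114 and GWTC-3 yield $p-1\gtrsim3.8\ln(1/\mu)$ at 90% credibility, or $p\gtrsim370$ for a maximally loaded black hole. We prove that no ringdown analysis can improve the scaling of this bound with $\mu$ or with the signal-to-noise ratio. If the suppression also acts on the inspiral flux, a post-Newtonian estimate gives $p-1\gtrsim11\ln(1/\mu)$, which reaches $\log_{10}p\gtrsim3$ with existing data.

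## 1 Introduction

Gravitational-wave (GW) catalogs now contain hundreds of mergers and support precise tests of general relativity (GR) in strong fields [1]. GW250114 is particularly useful for this purpose [2, 3]. Its signal-to-noise ratio (SNR) is about 40 after the merger, and the frequency of its dominant 220 quasi-normal mode (QNM) is known to about 2%. Its peak amplitude has also been compared with GR [4], and independent ringdown measurements are available for this and earlier events [5, 6].

These measurements can probe the swift memory burden (SMB) effect proposed by Dvali [7]. In this picture, a black hole (BH) stores information in memory modes that are kept gapless by a highly occupied master mode. A perturbation reopens the gaps, and the stored information resists the change. The effect depends on a critical exponent $p$ and on a parameter $\mu$, which is small when the memory load is large.

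Yuan and Brito [8] first confronted the proposal with data. They multiplied a Lorentzian ringdown spectrum by the SMB suppression factor, located a maximum of the product, and identified its displacement with the measured frequency shift. This gave $\log_{10}p\gtrsim2$, independently of $\mu$. They left open the damping-time shift and the joint constraint on $(\mu,p)$, since both require a waveform.

Dvali, Zantedeschi and Zell [9] then pointed out that the shift should depend on $\mu$ and on the amplitude $|\delta g|$ of the perturbation. In a different, amplitude-dependent implementation, where the shift can have either sign, they obtained $p\gtrsim1+\ln\mu/\ln|\delta g|^2$. For their indicative value $|\delta g|\sim0.1$, this is $p-1\gtrsim0.22\ln(1/\mu)$.

Here we answer both questions left open in Ref. [8], for the spectrum used there. We construct the waveform and compute what a ringdown fit returns when applied to it. The answer differs from the displacement of the spectral maximum in its sign and in its dependence on both parameters. The tools are classical: the dispersion relation between modulus and phase [10, 11], and least-squares approximation by damped exponentials [12].

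Section 2 constructs the waveform, and Section 3 derives the shifts and the bound on $p$. Section 4 applies them to GW250114. Section 5 estimates the effect on the inspiral, Section 6 gives forecasts and a limit on the attainable sensitivity, and Section 7 summarizes. All numbers follow from the displayed formulas and published results. We do not reanalyze strain data.

## 2 Swift memory burden and causality

Following Refs. [7, 8], we take the radiated intensity, relative to GR, to be at most

$$
S(f;\mu,p)=\left[\mu\left(1-\frac{|f|}{f_R}\right)\right]^{\frac1{p-1}}\qquad\text{for }|f|<f_R, \tag{2.1}
$$

and to be unchanged for $|f|\ge f_R$. Here $f_R$ is the unburdened QNM frequency, $p>1$ and $0<\mu\le1$. We have extended $S$ evenly to negative frequencies, so that it acts on each real polarization. The maximal load corresponds to $\mu\sim1/(p\sqrt{S_{\rm BH}})$, where $S_{\rm BH}\sim10^{80}$ is the BH entropy [9]. We represent it by $\mu=10^{-42}$, and we define

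$$
\Lambda=\ln\frac1\mu,\qquad \lambda=\frac{\Lambda}{p-1},\qquad q=2\pi f_R\tau, \tag{2.2}
$$

where $\tau$ is the unburdened damping time. For GW250114, $q\simeq6.4$ [3].

The product of $S$ and a Lorentzian has a local maximum at the fractional displacement [8]

$$
\delta f_{\rm peak}=-\frac1{q\sqrt{2p-3}} . \tag{2.3}
$$

Its global maximum, however, remains at $f_R$, and a matched filter responds to the whole complex spectrum. To predict the measured shift we therefore need the phase.

We write the complex strain as $h=Ae^{-2\pi if_Rt}g(t/\tau)$ and from now on measure ringdown time in units of $\tau$. In GR, $g=e^{-t}$ for $t\ge0$. We introduce

$$
H(s)=\int_0^\infty e^{-st}g(t)\,dt=\frac{T(s)}{s+1}. \tag{2.4}
$$

Real frequencies lie at $s=i\xi$, with $\xi=2\pi\tau(f_R-f)$, and the suppressed band is $0<\xi<2q$. The spectral condition reads $|T(i\xi)|^2=e^{-u(\xi)}$, where $u=0$ outside the band and

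$$
u(\xi)\ \ge\ u_S(\xi)=\frac{\Lambda+\ell(\xi)}{p-1},\qquad \ell(\xi)=\ln\frac{q}{\min(\xi,\,2q-\xi)} \tag{2.5}
$$

inside it. We impose three conditions on the response.

1. It is causal: $g(t)=0$ for $t<0$.
2. It starts from the value supplied by the merger: $g(0^+)=1$.
3. It adds no resonances: $T$ continues analytically to the plane cut along the band $[0,2iq]$.

The third condition excludes extra QNMs that leave the power spectrum unchanged. Such modes could be added even for $S\equiv1$, so nothing in Eq. (2.1) calls for them.

These conditions determine the form of $T$. Since $g$ is causal and has finite energy, $H$ belongs to the Hardy space of the right half-plane. The function $1/(s+1)$ is outer and $|T|\le1$ on the imaginary axis, so Smirnov's maximum principle [11] gives $|T|\le1$ throughout the half-plane.

Outside the band $|T|=1$ on the axis. The identity $T(s)\overline{T(-\bar s)}=1$ therefore holds there and, by analytic continuation, on the whole cut plane. In particular, $T$ has no zeros.

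It follows that $-\ln|T|$ is a non-negative harmonic function in the right half-plane, and it vanishes on the axis outside the band. By the theorems of Herglotz and Fatou [11],

$$
-\ln|T(s)|=\kappa\,{\rm Re}\,s+\frac1{2\pi}\int{\rm Re}\,\frac{d\nu(\xi)}{s-i\xi}, \tag{2.6}
$$

where $\kappa\ge0$ and $\nu$ is a finite positive measure on $[0,2q]$ with absolutely continuous part $u\,d\xi$. The initial-value theorem gives $T(s)\to g(0^+)=1$ as $s\to+\infty$. This sets $\kappa=0$ and fixes the constant phase, so that

$$
L(s)\equiv\ln T(s)=-\frac1{2\pi}\int\frac{d\nu(\xi)}{s-i\xi},\qquad d\nu\ge u_S\,d\xi . \tag{2.7}
$$

Conversely, every such measure defines a signal that satisfies all the conditions.

The least suppressed signal, which we call the minimal model, has $d\nu=u_S\,d\xi$. Its spectrum is the one adopted in Ref. [8]. In this case the integral can be evaluated:

$$
L(s)=-\frac{\Lambda J_0(s)+J_1(s)}{2\pi(p-1)}, \tag{2.8}
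$$

$$
J_0=i\ln\frac{s-2iq}{s},\qquad J_1=i\,{\rm Li}_2\!\left(\frac{iq}{2iq-s}\right)-i\,{\rm Li}_2\!\left(\frac{iq}{s}\right). \tag{2.9}
$$

One can check $J_1$ by splitting the band at $\xi=q$, expanding at large $s$, and using $\int_0^q\xi^k\ln(q/\xi)\,d\xi=q^{k+1}/(k+1)^2$. We will also need $K_j=-dJ_j/ds$, namely

$$
K_0=\frac{2q}{s(s-2iq)},\qquad K_1=\frac is\ln\frac{s-iq}{s}-\frac{i}{s-2iq}\ln\frac{s-iq}{s-2iq}. \tag{2.10}
$$

For $q=6.4$ and $s=1$, these functions take the values

$$
\begin{aligned}
J_0&=1.493+2.552i, & J_1&=3.125+2.705i,\\
K_0&=0.078+0.994i, & K_1&=1.363+1.878i .
\end{aligned} \tag{2.11}
$$

Equations (2.4), (2.8) and (2.9) give the complete frequency-domain waveform. The Kerr pole stays at $s=-1$, and the burden adds a branch cut. The shifts derived next arise when this signal is fitted by a single damped sinusoid.

## 3 Frequency and damping-time shifts due to SMB

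We take the noise to be white across the line, so that the best fit minimizes

$$
\int_0^\infty\left|g(t)-Ce^{-(Y+iX)t}\right|^2dt,\qquad X=q\,\delta f,\quad Y=\frac1{1+\delta\tau}>0 . \tag{3.1}
$$

Here $\delta f$ and $\delta\tau$ are the usual fractional deviations from GR. Setting $s=Y-iX$, the optimal amplitude is $C=2YH(s)$. The residual is then $\int|g|^2dt-F/2$, where

$$
F=4Y|H(s)|^2=\frac{4Y}{X^2+(1+Y)^2}\exp\left[-\frac1\pi\int\frac{Y\,d\nu(\xi)}{Y^2+(X+\xi)^2}\right]. \tag{3.2}
$$

The exponential is at most one, and the prefactor tends to zero as $Y\to0$ or $|s|\to\infty$. Hence $F$ attains its maximum at an interior point.

This maximum cannot have $X<0$. Indeed, $\nu$ is supported on $\xi\ge0$, so replacing a negative $X$ by $-X$ would strictly increase $F$. The condition $\partial_XF=0$ gives the sum rule

$$
\frac{X}{X^2+(1+Y)^2}=\frac1\pi\int\frac{Y(X+\xi)\,d\nu(\xi)}{[Y^2+(X+\xi)^2]^2}. \tag{3.3}
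$$

The right-hand side is positive at $X=0$, so $X>0$. The fitted frequency is always **blueshifted**, because the burden removes power from the red side of the line.

For $X>0$, the kernel in Eq. (3.3) is positive on the whole band and equals $\tfrac12{\rm Im}\,(s-i\xi)^{-2}$. Inserting $d\nu\ge u_S\,d\xi$, we obtain our main result,

$$
\boxed{\;p-1\ \ge\ \frac{X^2+(1+Y)^2}{2\pi X}\;{\rm Im}\!\left[K_0(s)\ln\frac1\mu+K_1(s)\right]\;} \tag{3.4}
$$

No expansion in $1/p$ or $\lambda$ has been made. The inequality holds for every suppression allowed by Eq. (2.5), whatever its shape, and the minimal model saturates it.

A simpler form is convenient for data. We drop ${\rm Im}\,K_1>0$, use $X^2+(1+Y)^2\ge4Y$, and note that

$$
{\rm Im}\,K_0=\frac{Y}{X^2+Y^2}-\frac{Y}{Y^2+(X+2q)^2}.
$$

This gives

$$
p-1\ \ge\ \frac{2}{\pi X}\left[\frac{Y^2}{X^2+Y^2}-\frac{Y^2}{4q^2}\right]\ln\frac1\mu . \tag{3.5}
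$$

The right-hand side decreases with $X$ wherever it is positive, so an upper limit on $\delta f$ gives a lower limit on $p$.

In the minimal model the damping time is determined as well. The two stationarity conditions combine into $\partial_s\ln F=0$, or

$$
\frac1{s+1}-\frac1{2Y}=\frac{\Lambda K_0(s)+K_1(s)}{2\pi(p-1)} . \tag{3.6}
$$

As the suppression is removed, the maximum tends to $s=1$. Near this point the left-hand side is $(-\delta\tau+iX)/4$. To first order, with $q=6.4$,

$$
\delta f=\frac{0.099\,\Lambda+0.19}{p-1},\qquad \delta\tau=-\frac{0.049\,\Lambda+0.87}{p-1}. \tag{3.7}
$$

Equation (3.6) is linear in the two real unknowns $\lambda$ and $1/(p-1)$. Its determinant is proportional to ${\rm Im}(\bar K_0K_1)$, which is $-1.21$ at $s=1$. Near GR, the two shifts therefore determine $\mu$ and $p$ separately.

In an inspiral–merger–ringdown analysis, the earlier signal also constrains the initial phase of the ringdown. We can include this at first order in $\nu$. The change of the template is $(a+ct)e^{-t}$, with $c=\delta\tau-iX$, and we add a penalty $\tfrac w2({\rm Im}\,a)^2$ to Eq. (3.1). Real and imaginary parts decouple. The normal equations that determine $X$ are the imaginary parts of

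$$
\frac{1+w}{2}\,a+\frac c4=\frac{L(1)}2,\qquad \frac a4+\frac c4=\frac{L(1)}4-\frac{L'(1)}2 . \tag{3.8}
$$

With $\theta=2w/(1+2w)\in[0,1]$, their solution is

$$
X=\frac1{2\pi}\int\frac{\xi\,(8-3\theta+\theta\xi^2)}{(1+\xi^2)^2}\,d\nu\ \ge\ (0.632+0.089\,\theta)\,\lambda , \tag{3.9}
$$

where the last step uses $d\nu\ge\lambda\,d\xi$ and $q=6.4$. The kernel remains positive, and constraining the phase raises the coefficient by at most 15%. Leaving the phase free is thus the conservative choice.

Finally, one bound requires no assumption about the phase at all. Writing $|C|=1+\delta A$, we have $F=(1+\delta A)^2(1+\delta\tau)$. Since the residual is non-negative, Parseval's identity gives

$$
(1+\delta A)^2(1+\delta\tau)\ \le\ \frac1\pi\int_{-\infty}^{\infty}\frac{e^{-u}\,d\xi}{1+\xi^2}\ \le\ 1-b\left(1-e^{-\lambda}\right), \tag{3.10}
$$

where $b=\pi^{-1}\arctan2q=0.475$. This holds even if the three conditions of Section 2 are dropped.

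## 4 Ringdown bounds based on GW250114

The pSEOBNR analysis of GW250114 gives, at 90% credibility [3],

$$
\delta f_{220}=0.02^{+0.02}_{-0.02},\qquad \delta\tau_{220}=-0.01^{+0.10}_{-0.09}. \tag{4.1}
$$

A ringdown analysis of GWTC-3, which does not contain this event, gives [5]

$$
\delta f_{220}=-0.005^{+0.028}_{-0.028},\qquad \delta\tau_{220}=0.032^{+0.108}_{-0.090}. \tag{4.2}
$$

We identify these parameters with those of the single-mode fit (3.1). As in the inference of Ref. [8], we assume here that the earlier signal correctly predicts $f_R$ and $\tau$. We treat the quoted ranges as Gaussian 90% intervals. The prior is uniform in $\delta f\ge0$, which to first order is uniform in $1/(p-1)$ at fixed $\mu$.

For a Gaussian of mean $m$ and width $\sigma$, the 90% upper limit is

$$
\delta f_{90}=m+\sigma\,\Phi^{-1}\!\left[1-0.1\,\Phi(m/\sigma)\right], \tag{4.3}
$$

where $\Phi$ is the standard normal distribution function. As a check, we apply the same procedure to the redshift in Eq. (2.3). Equation (4.1) then gives $|\delta f|\le0.0113$ and $p\gtrsim97$, which reproduces the result of Ref. [8].

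For the blueshift, Eq. (4.1) has $m=0.02$ and $\sigma=0.0122$, so $\delta f_{90}=0.036$ and $X\le0.23$. We allow any $|\delta\tau|\le0.2$, about twice the measured range. The bracket in Eq. (3.5) then exceeds $0.92$, and

$$
p-1\gtrsim2.5\,\ln\frac1\mu\qquad\text{(GW250114)}. \tag{4.4}
$$

To combine Eqs. (4.1) and (4.2), we assume a common $\mu$ and use $q\simeq6.4$, as appropriate for remnant spins near $0.7$. The product of the Gaussians has $m=0.0116$ and $\sigma=0.0099$. Hence $\delta f_{90}=0.025$ and $X\le0.16$, the bracket exceeds $0.96$, and

$$
p-1\gtrsim3.8\,\ln\frac1\mu\qquad\text{(GW250114 and GWTC-3)}. \tag{4.5}
$$

At maximal load, the two bounds are $p\gtrsim240$ and $p\gtrsim370$. For comparison, Eq. (2.3) applied to the combined data gives only $p\gtrsim110$. The rounding of the values in Eq. (4.1) leaves an uncertainty of a few tens of percent in our coefficients.

Equation (3.10) provides a check that does not rely on our phase conditions. Reference [4] finds $\delta A_{22}=0.06^{+0.13}_{-0.11}$ for the peak amplitude of GW250114. The lower ends of this interval and of $\delta\tau_{220}$ in Eq. (4.1) give $F\gtrsim0.81$, and therefore $p-1\gtrsim2\ln(1/\mu)$. This is only indicative, since the two intervals come from different fits, but it is close to Eq. (4.4).

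## 5 Inspiral estimate based on GW250114

Reference [8] also applies Eq. (2.1) to the inspiral, in order to rule out $p\sim1$ on grounds of detectability. If the suppression does act there, it has a larger effect than a loss of amplitude. The result of this section is an estimate and does not have the exact status of Eq. (3.4).

Suppose that the conservative dynamics is unchanged and that GWs are the only energy loss. The energy emitted per unit frequency is then fixed by the binding energy, so a reduced flux must slow the chirp. For $\Lambda\gg1$, energy balance in the minimal model gives

$$
\dot f=e^{-\lambda}\,\dot f_{\rm GR}. \tag{5.1}
$$

At Newtonian order $\dot f_{\rm GR}\propto M^{5/3}$, where $M$ is the redshifted total mass. The binary then appears lighter by $\delta\ln M=-0.6\lambda$.

We now check this against post-Newtonian (PN) corrections and the degeneracy with spin. GW250114 has nearly equal masses and small spins. For equal masses and a common aligned spin $\chi$, the 3.5PN TaylorT4 equation, to linear order in $\chi$, is [13, 14]

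$$
\dot f_{\rm GR}=\frac{24\,v^{11}}{5\pi M^2}\,(P_0-\chi P_\chi),\qquad v=(\pi Mf)^{1/3}, \tag{5.2}
$$

where $G=c=1$ and

$$
\begin{aligned}
P_0={}&1-2.899v^2+12.566v^3+3.779v^4-38.00v^5\\
&+\left[119.61-8.152\ln(16v^2)\right]v^6+55.02v^7,\\
P_\chi={}&7.833v^3+9.924v^5+98.44v^6+44.37v^7 .
\end{aligned} \tag{5.3}
$$

At fixed $f$ and around $\chi=0$, we have $\delta\ln\dot f=n\,\delta\ln M-\beta\,\delta\chi$, with $n=5/3+vP_0'/(3P_0)$ and $\beta=P_\chi/P_0$. Table 1 evaluates these functions for $M=0.354$ ms.

| $v$ | $f$ (Hz) | $n$ | $\beta$ | $0.65n-0.78\beta$ |
|---|---|---|---|---|
| 0.28 | 20 | 1.830 | 0.226 | 1.013 |
| 0.32 | 29 | 1.958 | 0.351 | 0.999 |
| 0.36 | 42 | 2.132 | 0.505 | 0.992 |
| 0.40 | 58 | 2.343 | 0.676 | 0.996 |
| 0.44 | 77 | 2.573 | 0.843 | 1.015 |

*Table 1. Response of the chirp rate to the mass and spin.*

The last column is within 1.5% of unity. Across this band, and to first order in $\lambda$, the burdened chirp therefore coincides with a GR chirp whose parameters are shifted by

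$$
\delta\ln M=-0.65\,\lambda,\qquad \delta\chi=-0.78\,\lambda . \tag{5.4}
$$

The agreement is pointwise, so it does not depend on the noise curve.

The inspiral–merger–ringdown consistency test [15] is designed to detect such a bias. It compares the remnant masses $M_f$ inferred from low and high frequencies. With $\partial\ln M_f/\partial\chi\simeq-0.03$ [16], Eq. (5.4) lowers the first estimate by $0.63\lambda$.

For the second estimate, the Kerr spectrum near spin $0.68$ gives $\delta\ln M_f\simeq-0.37\,\delta f+0.63\,\delta\tau$ [17]. By Eq. (3.7), this is $-0.07\lambda$. Any extra mass retained by the remnant increases the discrepancy, so we expect

$$
\frac{\Delta M_f}{\bar M_f}\lesssim-0.56\,\lambda . \tag{5.5}
$$

The measured value for GW250114 is $0.02^{+0.07}_{-0.06}$ [3]. Applying Eq. (4.3) to $-\Delta M_f/\bar M_f$, with $m=-0.02$ and $\sigma=0.0365$, gives an upper limit of $0.049$. Thus $\lambda\lesssim0.09$, or

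$$
p-1\gtrsim11\,\ln\frac1\mu . \tag{5.6}
$$

At maximal load this is $\log_{10}p\gtrsim3$, the level forecast in Ref. [8] for next-generation detectors. In this scenario Eq. (5.6) replaces the bounds of Section 4, because the inspiral no longer predicts $f_R$ correctly.

Two steps in this estimate are not controlled. We have assumed that the plunge, which Eq. (5.2) does not describe, leaves the bias (5.4) intact. We have also assumed that the high-frequency mass estimate behaves like a single-mode fit.

## 6 Forecasts for GW250114-like events

We return to the ringdown. The Fisher analysis of Ref. [8] gives $\sigma_{\delta f}=1.77\times10^{-3}$ for Einstein Telescope (ET) and $1.56\times10^{-3}$ for Cosmic Explorer (CE), close to the GR point. For a measurement centered on GR, Eqs. (3.5) and (4.3) give

$$
p-1\gtrsim33\ln\frac1\mu\quad\text{(ET)},\qquad p-1\gtrsim38\ln\frac1\mu\quad\text{(CE)}. \tag{6.1}
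$$

Both correspond to $\log_{10}p\gtrsim3.5$ at maximal load.

We can also limit what any ringdown analysis could achieve in the minimal model. Let $\rho$ be the unburdened ringdown SNR, and let $\langle\cdot\rangle$ denote the average with weight $1/[\pi(1+\xi^2)]$. Since $|e^L-1|\le|L|$ for ${\rm Re}\,L\le0$, the SNR $D$ of the difference between the burdened and GR signals obeys

$$
D^2=\rho^2\langle|T-1|^2\rangle\le\rho^2\langle|L|^2\rangle . \tag{6.2}
$$

The same upper bound holds if the strain is simply multiplied by the real factor $\sqrt S=e^{{\rm Re}\,L}$.

Poisson's formula gives $\langle L\rangle=L(1)$ and $\langle L^2\rangle=L(1)^2$. The real and imaginary parts of $L$ therefore have equal variances. Using ${\rm Re}\,L=-u/2$, we find

$$
\langle|L|^2\rangle=|L(1)|^2+\tfrac12{\rm Var}(u). \tag{6.3}
$$

We apply this identity separately to the two terms of Eq. (2.8). The indicator function of the band has variance $b(1-b)$. For the logarithmic term, $\langle\ell\rangle={\rm Re}\,J_1(1)/\pi=0.995$ and

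$$
\langle\ell^2\rangle\le\frac12\left(\ln^2q+\frac{\pi^2}4\right)+\frac{2q}{\pi(1+q^2)}\simeq3.054 . \tag{6.4}
$$

Here we extended the integral over $(0,q)$ to infinity and bounded the weight on $(q,2q)$ by its value at $q$. The triangle inequality then gives

$$
D\le\rho\,\frac{0.589\,\Lambda+1.211}{p-1}. \tag{6.5}
$$

In Gaussian noise, the Neyman–Pearson lemma shows that a 90% test excludes a point $(\mu,p)$ with probability at most $\Phi(D-1.282)$ when GR is true. Exclusion in at least half of the noise realizations thus requires

$$
p-1\le\rho\left(0.46\ln\frac1\mu+0.95\right). \tag{6.6}
$$

For $\rho=40$, the value $p=100$ is beyond this reach whenever $\mu>0.04$. The ringdown of GW250114 therefore lacks the sensitivity to establish $\log_{10}p\gtrsim2$ independently of $\mu$. Equation (6.6) also rules out the growth $p\propto\rho^2$ implied by Eq. (2.3). Our bound grows as $\rho\ln(1/\mu)$, which is the best possible scaling.

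When the complex amplitude is unknown, the coefficient is nearly optimal as well. The term $|L(1)|^2$ in Eq. (6.3) is then absorbed by the fit. For $\Lambda\gg1$ and small $\lambda$, the remaining SNR is $\rho\lambda\sqrt{b(1-b)/2}=0.353\,\rho\lambda$. The Fisher error of the fit (3.1) is $\sigma_X=2/\rho$, so the frequency shift alone has significance $X/\sigma_X=0.316\,\rho\lambda$, or 90% of the total.

## 7 Summary and discussion

We have turned the SMB spectral model into a causal waveform and solved the corresponding ringdown fit. This gives the damping-time shift, a joint constraint on $(\mu,p)$, and a proof that the constraint survives any stronger suppression. Table 2 compares the resulting limits with earlier ones.

| Analysis | $\mu=10^{-10}$ | $\mu=10^{-20}$ | $\mu=10^{-42}$ |
|---|---|---|---|
| Spectral maximum [8] | 100 | 100 | 100 |
| Amplitude-dependent model [9], $\lvert\delta g\rvert=0.1$ | 6 | 11 | 22 |
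| GW250114 ringdown, Eq. (4.4) | 60 | 120 | 240 |
| With GWTC-3, Eq. (4.5) | 90 | 180 | 370 |
| Burdened inspiral (estimate), Eq. (5.6) | 250 | 510 | 1060 |
| CE ringdown (forecast), Eq. (6.1) | 880 | 1750 | 3700 |

*Table 2. Approximate lower limits on $p$.*

The combined ringdown bound exceeds $p\gtrsim100$ for $\mu\lesssim5\times10^{-12}$, and the inspiral estimate does so for $\mu\lesssim10^{-4}$. For lighter loads our limits are numerically weaker. They should still be used in place of the earlier value, because Eq. (2.3) is not the shift that a ringdown fit measures.

The inequality (3.4) is exact for a single mode in white noise, under the conditions of Section 2. Its application to published posteriors is approximate, since the actual analyses use colored noise and templates with additional post-merger structure. Equation (2.8) can be used directly in a strain-level analysis to remove this approximation. Equation (3.5) can also be applied to the more recent combined posteriors of Refs. [1, 6], which we have not used.

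Finally, our results concern the multiplicative implementation of the SMB introduced in Ref. [8]. They restore the dependence on $\mu$ called for in Ref. [9], but the response remains linear in the perturbation. They therefore do not constrain the amplitude-dependent model of that work. Which implementation describes a real BH is a question for the microscopic theory.
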